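\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\limlaw}{\xrightarrow{\mathcal D}}

\begin{document}
\title[The paramagnetic phase of the quantum $p$-spin glass]{The quantum $p$-spin glass is paramagnetic down to exponentially low temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum $p$-spin glass couples $N$ qubits through all Pauli strings of weight $p$, with independent Gaussian coefficients. It has been predicted that, unlike its classical counterpart, it does not freeze when $p$ is large. We prove this down to temperatures of order $\sqrt p\,3^{-p/2}$. For every $p\geq3$, in this range, the quenched and annealed free energies converge to the same limit and the overlap of two replicas vanishes. We also find the fluctuations of the free energy on two scales. The first is due to the sum of the squared couplings, and a second central limit theorem appears once this contribution is removed.
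\end{abstract}
\maketitle

\section{Introduction}

The quantum $p$-spin glass is a system of $N$ qubits in which every product of $p$ Pauli matrices has its own random coupling. Let $\sigma^0=1$ and let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices. To a \emph{string} $A\in P_N\equiv\{0,1,2,3\}^N$ we attach the matrix
\[
\sigma_A\equiv\sigma^{A(1)}\otimes\dots\otimes\sigma^{A(N)}.
\]
The \emph{support} of $A$ is the set of sites $i$ with $A(i)\neq0$, and the \emph{weight} $|A|$ is its size. Let $I_N$ be the set of strings of weight $p$, and put $M\equiv|I_N|=3^p\binom Np$ and $a_N\equiv\sqrt{N/M}$. The \emph{Hamiltonian} is
\begin{equation}
H_N\equiv-a_N\sum_{A\in I_N}J_A\sigma_A,
\end{equation}
where $J=(J_A)$ is a family of independent standard normal random variables. With $\tr\equiv2^{-N}\Tr$, the \emph{partition function} and (up to a factor $-\beta$) the \emph{free energy} and the \emph{annealed free energy} are
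\begin{equation}
Z_N(\beta)\equiv\tr\e^{-\beta H_N},\qquad F_N(\beta)\equiv\frac1N\ln Z_N(\beta),\qquad f_N(\beta)\equiv\frac1N\ln\E Z_N(\beta).
\end{equation}
We write $\langle\cdot\rangle$ for the Gibbs state, and also for the product of two copies of it. The \emph{overlap} of the two copies is
\begin{equation}
R_N\equiv\frac1{3N}\sum_{|B|=1}\sigma_B\otimes\sigma_B.
\end{equation}

The density of states of this model was found by Erd\H os and Schr\"oder \cite{ES}, and its ground state energy was studied by Anschuetz, Gamarnik, and Kiani \cite{AGK}. In the same normalisation, the classical $p$-spin model freezes at an inverse temperature of at most $\sqrt{2\ln2}$, whatever the value of $p$; see \cite{T}. The quantum model is expected to behave very differently. Swingle and Winer \cite{SW} gave evidence that for $p\geq5$ it has no glass phase and resembles the Sachdev--Ye--Kitaev (SYK) model. Zlokapa, Kiani, and Anschuetz \cite{ZKA} reached a similar conclusion for large $p$ by the replica method.

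On the rigorous side, Baldwin and Swingle \cite{BSw} showed that the annealed approximation fails at low enough temperature. The best bound in the other direction that we know is due to Anschuetz, Chen, Kiani, and King \cite{ACKK}:
\begin{equation}\label{ackk}
0\leq f_N(\beta)-\E F_N(\beta)\leq4\beta^2\,3^{-p}.
\end{equation}
This does not tend to zero with $N$, and so it does not exclude a glass phase at any temperature. In particular, it has been open whether, at a given temperature, the model is paramagnetic for all large $p$. Our first result shows that it is. Set
\begin{equation}
\beta_p^2\equiv\frac{\e^{1-2/p}}{4p}\,3^p.
\end{equation}
For example, $\beta_3\approx1.77$ and $\beta_{10}\approx57$.

\begin{theorem}\label{thm1}
Let $p\geq3$ and $0<\beta<\beta_p$. As $N\uparrow\infty$, the following hold.
\begin{itemize}
\item[(i)] $\E Z_N(\beta)^2/(\E Z_N(\beta))^2\to1$ and $f_N(\beta)-\E F_N(\beta)\to0$.
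\item[(ii)] $3N\langle R_N^2\rangle\to1$ in probability.
\item[(iii)] The derivative $f_N'(\beta)$ stays bounded away from $0$ and $\infty$, and
\begin{equation}
\frac{N^{p/2}}{f_N'(\beta)}\big(F_N(\beta)-f_N(\beta)\big)\limlaw\mathcal N\Big(0,\frac{\beta^2p!}{2\cdot3^p}\Big).
\end{equation}
\end{itemize}
\end{theorem}

By (ii), the second moment of the overlap is asymptotically the same as at infinite temperature, so replica symmetry is not broken.

The proof carries over the approach of Bovier and Schertzer \cite{BS} to the classical $p$-spin model. They truncate the partition function, compute the second moment of the truncated part by counting multi-indices, and find that the fluctuations come from the single variable $\sum_AJ_A^2$. Their truncation restricts the energies of spin configurations. We truncate instead the \emph{degree} of $Z_N$ as a function of the couplings. The new ingredient, Lemma \ref{derivative}, shows that non-commutativity confines $Z_N$ to degrees below about $3^{-p}\beta^2N$, and for $\beta<\beta_p$ these degrees can be handled by counting. The part of the free energy that depends only on $\sum_AJ_A^2$ is
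\begin{equation}
\bar F_N(\beta)\equiv\frac1N\ln\E\Big[Z_N(\beta)\,\Big|\,\sum_{A\in I_N}J_A^2\Big].
\end{equation}
Subtracting it reveals a second Gaussian limit.

\begin{theorem}\label{thm2}
Let $p\geq3$ and $0<\beta<\beta_p$. There are deterministic numbers $s_N=s_N(\beta,p)$, bounded away from $0$ and $\infty$, such that
\begin{equation}
\frac{\alpha_N(p)}{s_N}\big(F_N(\beta)-\bar F_N(\beta)\big)\limlaw\mathcal N(0,1),
\end{equation}
where
\begin{itemize}
\item[(i)] $\alpha_N(p)=N^{3p/4-1/2}$ for $p$ even,
\item[(ii)] $\alpha_N(p)=N^{p-1}$ for $p$ odd.
\end{itemize}
\end{theorem}

The scales are those found in \cite{BS}. The numbers $s_N$ are given in \eqref{sN}; we do not prove that they converge. In the classical model $f_N(\beta)=\beta^2/2$, but here $f_N$ is not explicit and even its convergence needs a proof.

\begin{theorem}\label{thm3}
For all $p\geq3$ and $\beta>0$, the limit $f(\beta)\equiv\lim_{N\uparrow\infty}f_N(\beta)$ exists. Hence, for $\beta<\beta_p$, $F_N(\beta)\to f(\beta)$ in probability and $\E F_N(\beta)\to f(\beta)$.
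\end{theorem}

By convexity, $f_N'(\beta)\to f'(\beta)$ for all but countably many $\beta$.

The range in Theorem \ref{thm1} cannot grow faster than exponentially in $p$, by the argument of \cite{BSw}. Testing with a product state gives $f_N(\beta)\geq3^{-p}\beta^2/2-\ln2$. On the other hand, $\E Z_N(b)\leq\e^{b^2N/2}$ for all $b$, which bounds the top of the spectrum and gives $\E F_N(\beta)\leq\beta\sqrt{2\ln2}$. Thus (i) fails for $\beta\geq3^{p+1}$, and the annealed phase ends between $\beta_p$ and $3^{p+1}$. We do not locate its end more precisely. Nor do we prove the stronger prediction of \cite{SW,ZKA} that, for one fixed large $p$, the overlap vanishes at \emph{every} temperature.

Related results are known for several other models. The classical central limit theorem goes back to Bovier, Kurkova, and L\"owe \cite{BKL}. For spin glasses in a transverse field, the annealed phase was studied by Leschke et al.\ \cite{LRRS}, and a Parisi formula was proved by Manai and Warzel \cite{MW}. Both works use a positive measure on spin paths, which is not available here. For the SYK model the analogue of the right-hand side of \eqref{ackk} vanishes with $N$ \cite{ACKK}, so the main difficulty of this paper does not arise. Its free energy was computed by He \cite{He}, and Kamijima et al.\ \cite{KNNS} proved a central limit theorem at high temperature by a chaos expansion. The role of $\sum_AJ_A^2$ and of higher invariants in that model was described in the physics literature by Berkooz et al.\ \cite{BBNR}.

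Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections 2, 3, and 4. The appendix collects three standard facts.

\section{Proof of Theorem \ref{thm1}}

We drop $N$ and $\beta$ from the notation where possible. Constants $c,C>0$, and those implied by $\lesssim$, do not depend on $N$. For $B\in P_N$ set
\[
\ZZ^B\equiv\frac{\tr(\e^{-\beta H}\sigma_B)}{\E Z},\qquad\ZZ\equiv\ZZ^0=\frac Z{\E Z},
\]
so that $\ZZ^B=\ZZ\,\langle\sigma_B\rangle$. Let $\ZZ^B_k$ be the term of degree $k$ in the Hermite expansion of $\ZZ^B$ (Fact I). We split this expansion at degree $\kappa N$. To choose $\kappa$, put
\begin{equation}\label{gamma}
\gamma(\kappa)\equiv\e\beta^2\Big(\frac{4p}{9\e}\Big)^{p/2}\kappa^{p/2-1},\qquad\text{so that}\quad\gamma(3^{-p}\beta^2)=(\beta/\beta_p)^p.
\end{equation}
For $\beta<\beta_p$ we can therefore fix $\theta\in(3^{-p},1)$ and $\kappa>\theta\beta^2$ with $\gamma(\kappa)<1$.

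\begin{proposition}\label{key}
Let $0<\beta<\beta_p$ and let $N$ be large.
\begin{itemize}
\item[(i)] For $w\in\{0,1,2\}$ and every fixed $l\geq1$,
\[
\sum_{|B|=w}\ \sum_{l\leq k\leq\kappa N}\E(\ZZ^B_k)^2\lesssim N^{w/2-l(p-2)/2}.
\]
\item[(ii)] For all $B\in P_N$,
\[
\sum_{k>\kappa N}\E(\ZZ^B_k)^2\leq\e^{-c\sqrt N}\,\E\ZZ^2.
\]
\item[(iii)] $\E\ZZ^B=0$ for $B\neq0$. Moreover $\ZZ_0=1$, $\ZZ_1=0$, $c\leq f_N'(\beta)\leq\beta$, and
\[
\ZZ_2=\frac{\beta Nf_N'(\beta)}2\Big(\frac1M\sum_{A\in I_N}J_A^2-1\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Parts (i) and (ii) of the proposition give $\E\ZZ^2\leq1+o(1)+\e^{-c\sqrt N}\E\ZZ^2$. Since $1\leq\E\ZZ^2<\infty$, it follows that $\E\ZZ^2\to1$. Inserting this back, we get for every fixed $l\geq1$
\begin{equation}\label{tail}
\sum_{k\geq l}\E\ZZ_k^2\lesssim N^{-l(p-2)/2}.
\end{equation}
In particular $\ZZ\to1$, and so $F_N-f_N\to0$, in probability. As a function of $J$, $F_N$ is Lipschitz with constant $\beta/\sqrt N$, so $F_N-\E F_N\to0$ in probability as well. This proves (i).

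Let $S_w\equiv\sum_{|B|=w}\langle\sigma_B\rangle^2$. Expanding the square gives $9N^2\langle R_N^2\rangle=3N-2S_1+2S_2$. For $w=1,2$, the proposition yields
\[
\E[\ZZ^2S_w]=\sum_{|B|=w}\E(\ZZ^B)^2\lesssim N^{w/2-(p-2)/2}=o(N).
\]
Since $\ZZ\to1$, this proves (ii).

Finally, \eqref{tail} with $l=2,3$ shows that $N^{p/2-1}(\ln\ZZ-\ZZ_2)\to0$ in probability. As $\ln\ZZ=N(F_N-f_N)$ and $M\sim3^pN^p/p!$, part (iii) follows from the formula for $\ZZ_2$ and the classical central limit theorem.
\end{proof}

We now fix some notation for the rest of the paper. We regard $P_N$ as the group $(\mathbb Z_2^2)^N$, so that $\sigma_A\sigma_B$ equals $\sigma_{A+B}$ up to a phase. Define $\chi(A,B)=\pm1$ by $\sigma_A\sigma_B=\chi(A,B)\sigma_B\sigma_A$. The maps $\chi(\cdot,U)$, $U\in P_N$, are exactly the characters of $P_N$. Put $y_i(U)\equiv1$ if $U(i)=0$ and $y_i(U)\equiv-1/3$ otherwise. Then
\begin{equation}\label{r}
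r(U)\equiv\frac1{3N}\sum_{|B|=1}\chi(B,U)=\frac1N\sum_{i=1}^Ny_i(U)=1-\frac{4|U|}{3N}.
\end{equation}
The law of $H$ is invariant under permutations of the sites, and under the rotation of any one qubit that permutes $\sigma^1,\sigma^2,\sigma^3$ cyclically. We refer to these as the \emph{symmetries}. They act transitively on $I_N$.

Let $\rho\equiv\e^{-\beta H}/\Tr\e^{-\beta H}$ and $\partial_A\equiv\partial/\partial J_A$. Duhamel's formula gives
\begin{equation}\label{duhamel}
\partial_{A_1}\cdots\partial_{A_k}\ZZ^B=(\beta a_N)^k\,\ZZ\;\mathop{\mathrm{Av}}_{\pi,t}\Tr\big(\rho^{t_0}\sigma_{A_{\pi(1)}}\rho^{t_1}\cdots\sigma_{A_{\pi(k)}}\rho^{t_k}\sigma_B\big).
\end{equation}
The average is over uniform permutations $\pi$ and uniform points $t$ of the simplex $\{t_j\geq0,\ \sum_jt_j=1\}$. By H\"older's inequality for Schatten norms, each trace has modulus at most one.

For a matrix $X$, possibly depending on $J$, write
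\[
\omega(X)\equiv\frac{\E\tr(\e^{-\beta H}X)}{\E Z},\qquad X(z)\equiv\e^{zH}X\e^{-zH}.
\]
Let $\mathsf T$ order a product by decreasing time arguments. For $B=0$, \eqref{duhamel} implies
\begin{equation}\label{coef}
c_N(A_1,\dots,A_k)\equiv\frac{\E\,\partial_{A_1}\cdots\partial_{A_k}\ZZ}{(\beta a_N)^k}=\beta^{-k}\int_{[0,\beta]^k}\omega\Big(\mathsf T\prod_{l=1}^k\sigma_{A_l}(\tau_l)\Big)\,d\tau\in[-1,1].
\end{equation}

\subsection{The second moment of the truncated part, and proof of part (i) of Proposition \ref{key}}

\begin{lemma}\label{selection}
We have $|\E\,\partial_{A_1}\cdots\partial_{A_k}\ZZ^B|\leq(\beta a_N)^k$, and the left-hand side vanishes unless $A_1+\dots+A_k=B$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{duhamel}. Conjugation by $\sigma_U$ shows that replacing every $J_A$ by $\chi(A,U)J_A$ multiplies $\ZZ^B$ by $\chi(B,U)$. This replacement preserves the law of $J$. Hence the expectation is unchanged when multiplied by $\chi(A_1+\dots+A_k+B,U)$, for every $U$.
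\end{proof}

It remains to count. The count becomes a moment of an overlap, as in \cite{BS} and in computations of low-degree likelihood ratios \cite{KWB}. Let $n=pk+w$, and let $(A_1,\dots,A_k,B)$ have sum zero, with $|B|=w$. Listing the letters of each $A_l$ in any order, and those of $B$ in a fixed order, produces $(p!)^k$ sequences of $n$ strings of weight one with sum zero. Different tuples produce different sequences. By orthogonality of characters and \eqref{r}, the total number of such sequences is $(3N)^n\,\mathbf E\,r(U)^n$, where $U$ is uniform on $P_N$. Put $b_N\equiv(3N)^p/(p!M)$, which tends to one. Fact I and Lemma \ref{selection} give
\begin{equation}\label{count}
\sum_{|B|=w}\E(\ZZ^B_k)^2\leq\frac{(\beta^2Nb_N)^k}{k!}\,(3N)^w\,\mathbf E\,r(U)^{pk+w}.
\end{equation}
The $y_i(U)$ are independent, centred, and lie in an interval of length $4/3$. By Hoeffding's lemma, $\mathbf E\,\e^{\lambda r}\leq\e^{2\lambda^2/(9N)}$. Using $|x|^n\leq(n/\e\lambda)^n\e^{\lambda|x|}$ with $\lambda^2=9nN/4$, we obtain
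\[
\mathbf E|r|^n\leq2\Big(\frac{4n}{9\e N}\Big)^{n/2}.
\]
Insert this and $k!\geq(k/\e)^k$ into \eqref{count}. For $w\leq2$ and $k\geq1$, the result is
\[
\sum_{|B|=w}\E(\ZZ^B_k)^2\leq CkN^{w/2}\,\big(b_N\gamma(\kappa)\big)^k\Big(\frac k{\kappa N}\Big)^{k(p-2)/2}.
\]
For $l\leq k\leq\kappa N$ the last factor is at most $(k/\kappa N)^{l(p-2)/2}$. Since $b_N\gamma(\kappa)$ stays below a constant smaller than one, summing over $k$ proves (i). \qed

The truncation is essential. The sum of the bounds \eqref{count} over all $k$, for $w=0$, is $\mathbf E\exp(\beta^2Nb_Nr^p)$, which diverges as soon as $\beta^2>\ln4$.

\subsection{The high degrees, and proof of part (ii) of Proposition \ref{key}}

Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm defined by $\Tr$, and consider the map
\[
\Phi(X)\equiv\frac1M\sum_{A\in I_N}\sigma_AX\sigma_A,
\]
which sends density matrices to density matrices.

\begin{lemma}\label{channel}
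There is $\delta>0$ such that, for $N$ large and every density matrix $\varrho$,
\[
\|\Phi(\varrho)\|_2\leq\theta\|\varrho\|_2+\e^{-\delta^2N}.
\]
\end{lemma}

\begin{proof}
Write $\varrho=2^{-N}\sum_Bu_B\sigma_B$, so that $\|\varrho\|_2^2=2^{-N}\sum_Bu_B^2$. We have $\Phi(\sigma_B)=\lambda(B)\sigma_B$, where $|\lambda(B)|\leq1$ and, uniformly in $B$,
\[
\lambda(B)=\binom Np^{-1}\sum_{i_1<\dots<i_p}y_{i_1}(B)\cdots y_{i_p}(B)=r(B)^p+O(1/N).
\]
If $|B|\geq(\frac12-\delta)N$, then $|r(B)|\leq(1+4\delta)/3$ by \eqref{r}. As $\theta>3^{-p}$, we can choose $\delta$ so that $|\lambda(B)|\leq\theta$ for all these $B$ when $N$ is large.

For the other strings we use the relation between weight enumerators and purities \cite{R}. If $\varrho_S$ is the reduced density matrix on a set $S$ of sites, then
\[
\sum_{\operatorname{supp}B\subset S}u_B^2=2^{|S|}\Tr\varrho_S^2\leq2^{|S|}.
\]
Let $S$ contain each site independently with probability $t$. Averaging gives $\sum_Bt^{|B|}u_B^2\leq(1+t)^N$. With $t=\e^{-4\delta}$, we find
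\[
2^{-N}\sum_{|B|<(1/2-\delta)N}u_B^2\leq\big(\e^{-4\delta^2}\cosh2\delta\big)^N\leq\e^{-2\delta^2N}.
\]
The triangle inequality finishes the proof.
\end{proof}

Let $\|\nabla^jg\|^2$ denote the sum of the squares of all $M^j$ partial derivatives of $g$ of order $j$. For $j=1$, the next lemma is essentially the bound on the commutation index behind \eqref{ackk}. We need to gain the same factor $\theta$ for each of many derivatives.

\begin{lemma}\label{derivative}
For $N$ large, all $j\geq1$, all $B\in P_N$, and every value of $J$,
\[
\|\nabla^j\ZZ^B\|^2\leq(\beta^2N)^j\big(\theta^j+\e^{-cN}\big)\,\ZZ^2.
\]
\end{lemma}

\begin{proof}
For $z\in\mathbb C^{j+1}$ let $V(z)\in\ell^2(I_N^j)$ have the entries
\[
\Tr\big(\rho^{z_0}\sigma_{A_1}\rho^{z_1}\cdots\sigma_{A_j}\rho^{z_j}\sigma_B\big).
\]
By \eqref{duhamel}, convexity of the norm, and $a_N^2M=N$, it suffices to show that
\begin{equation}\label{goal}
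\|V(t)\|^2\leq M^j\big(\theta^j+\e^{-cN}\big)
\end{equation}
for all $t$ in the simplex.

We first pass to real times, as in Araki's treatment of multi-time correlations \cite{A}. The function $m(t)\equiv\sup_{s\in\mathbb R^{j+1}}\|V(t+\ii s)\|$ is bounded on the simplex. Apply the three lines theorem to $\zeta\mapsto V(t+\zeta(t'-t)+\ii s)$. It shows that $m$ is log-convex, so that $m$ is at most the largest of its values at the vertices. At a vertex, after a cyclic relabelling of the $A_l$, the entries have the form
\[
\Tr\big(\rho\,U_0\sigma_{A_1}U_1\cdots\sigma_{A_j}U_j\big),
\]
with unitaries $U_l$ that do not depend on $A_1,\dots,A_j$. By convexity we may replace $\rho$ by a pure state $|\psi\rangle\langle\psi|$. Then
\[
\sum_{A_1,\dots,A_j}\big|\langle\psi|U_0\sigma_{A_1}U_1\cdots\sigma_{A_j}U_j|\psi\rangle\big|^2=M^j\langle\psi|\varrho|\psi\rangle\leq M^j\|\varrho\|_2,
\]
where $\varrho$ is obtained from $|\psi\rangle\langle\psi|$ by $j$ applications of $\Phi$, interlaced with conjugations by the $U_l$. Conjugations preserve $\|\cdot\|_2$. Hence Lemma \ref{channel} gives $\|\varrho\|_2\leq\theta^j+\e^{-\delta^2N}/(1-\theta)$, and \eqref{goal} follows.
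\end{proof}

Take $j=\lfloor\sqrt N\rfloor$, so that $\e^{-cN}\leq\theta^j$ for $N$ large. For $k>\kappa N$ we have $k!/(k-j)!\geq(\kappa N-j)^j$. By Fact I and Lemma \ref{derivative},
\[
\sum_{k>\kappa N}\E(\ZZ^B_k)^2\leq\frac{\E\|\nabla^j\ZZ^B\|^2}{(\kappa N-j)^j}\leq2\Big(\frac{\theta\beta^2N}{\kappa N-j}\Big)^j\,\E\ZZ^2.
\]
Since $\kappa>\theta\beta^2$, this proves (ii). \qed

\subsection{The lowest degrees, and proof of part (iii) of Proposition \ref{key}}

Lemma \ref{selection} shows that $\E\ZZ^B=0$ for $B\neq0$, that $\ZZ_1=0$, and that $\E\,\partial_A\partial_{A'}\ZZ=0$ for $A\neq A'$. By the symmetries, $\E\,\partial_A^2\ZZ$ does not depend on $A$. Since $Z$ is a function of $\beta J$, integration by parts gives
\[
\sum_A\E\,\partial_A^2Z=\sum_A\E[J_A\partial_AZ]=\beta\,\partial_\beta\E Z=\beta Nf_N'\,\E Z.
\]
This yields the formula for $\ZZ_2$. Together with \eqref{coef}, it also shows that
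\[
f_N'=\int_0^\beta\omega(\sigma_A(\tau)\sigma_A)\,d\tau\in[0,\beta].
\]
Diagonalising $H$, we can write $\omega(\sigma_A(\tau)\sigma_A)=\int\e^{-\tau x}\nu(dx)$, where $\nu$ is a probability measure with mean $\omega(\sigma_AH\sigma_A-H)$. Each of the $M$ terms of $H$ has $\omega$-expectation $-Nf_N'/M$, and at most a fraction $p^2/N$ of them anticommute with $\sigma_A$. So the mean of $\nu$ is at most $2p^2\beta$. Jensen's inequality gives $f_N'\geq\int_0^\beta\e^{-2p^2\beta\tau}d\tau>0$. \qed

\section{Proof of Theorem \ref{thm2}}

Let $\Pi$ denote conditional expectation given $\sum_AJ_A^2$. Then
\begin{equation}\label{log}
N(F_N-\bar F_N)=\ln\Big(1+\frac{\ZZ-\Pi\ZZ}{\Pi\ZZ}\Big).
\end{equation}
Put $k=3$ if $p$ is even and $k=4$ if $p$ is odd, so that $\alpha_N(p)=N^{1+k(p-2)/4}$.

Call a tuple $(A_1,\dots,A_k)\in I_N^k$ \emph{generic} if it has sum zero and each site in the union of the supports lies in exactly two of them. The two strings then carry the same letter at that site. Such a tuple defines a $p$-regular multigraph on $\{1,\dots,k\}$, with one edge for each site. Every $p$-regular multigraph without loops arises from a number of tuples of exact order $N^{kp/2}$. By the symmetries, the coefficient \eqref{coef} of a generic tuple depends only on its graph.

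Let $\mathcal C$ be the set of generic tuples whose graph is connected. It is not empty: take a triangle with edges of multiplicity $p/2$ if $k=3$, and a four-cycle with multiplicities $p-1,1,p-1,1$ if $k=4$. The strings of a tuple in $\mathcal C$ are distinct. Define
\begin{equation}\label{sN}
Y_N\equiv\frac{(\beta a_N)^k}{k!}\sum_{\mathcal C}c_N(A_1,\dots,A_k)\,J_{A_1}\cdots J_{A_k},\qquad s_N^2\equiv N^{k(p-2)/2}\,\E Y_N^2.
\end{equation}

\begin{proposition}\label{clt}
For every $\beta>0$, $s_N$ is bounded away from $0$ and $\infty$ for large $N$, and $Y_N/(\E Y_N^2)^{1/2}\limlaw\mathcal N(0,1)$.
\end{proposition}

\begin{proposition}\label{approx}
For $\beta<\beta_p$, we have $\E(\ZZ-\Pi\ZZ-Y_N)^2=o(N^{-k(p-2)/2})$.
\end{proposition}

Since $\Pi\ZZ\to1$ in $L^2$, these two propositions and \eqref{log} imply Theorem \ref{thm2}. The delicate point is the lower bound on $s_N$, because \eqref{coef} has no evident sign. We obtain it from a probabilistic representation, which is used again in Section 4.

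\subsection{A representation of the annealed correlations}\label{secrep}

In this subsection we allow more general variances. Consider a sequence of Hamiltonians $H=-\sum_{|A|=p}\sqrt{v_A}\,J_A\sigma_A$. Their sites are labelled by elements of a countable set $\mathcal S$, each of which occurs in all but finitely many of the systems. Writing $A\ni i$ if $i$ is in the support of $A$, we assume that
\begin{equation}\label{profile}
\sum_{A\ni i}v_A\leq p\quad\text{for all }i,\qquad\quad\varepsilon\equiv\max_{i\neq j}\sum_{A\ni i,j}v_A\to0.
\end{equation}
Both conditions hold for $v_A=a_N^2$. Define $Z$, $\omega$, and $X(z)$ as before, and let $\eta_j$ be the matrix $\sigma^3$ acting on site $j$.

\begin{lemma}\label{rep}
Fix $\beta>0$. There are a subsequence and real random variables $(x_j)_{j\in\mathcal S}$ such that, for every finite $S\subset\mathcal S$ and all $\tau_j,\tau_j'\in[0,\beta]$,
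\begin{equation}\label{repeq}
\omega\Big(\mathsf T\prod_{j\in S}\eta_j(\tau_j)\eta_j(\tau_j')\Big)\to\mathbf E\exp\Big(-\sum_{j\in S}|\tau_j-\tau_j'|\,x_j\Big).
\end{equation}
The law of $(x_j)$ is invariant under every finite permutation of $\mathcal S$ that eventually preserves the variances.
\end{lemma}

\begin{proof}
Consider the entire functions $W(z)=\omega(\eta_{j_1}(z_1)\cdots\eta_{j_n}(z_n))$ on the convex set
\[
\mathcal T\equiv\{\Re z_1\geq\dots\geq\Re z_n\geq\Re z_1-\beta\}.
\]
There $|W|\leq1$ by H\"older's inequality.

\emph{Step 1: bounds on derivatives.} We combine the usual expansion in nested commutators (see \cite[Section 6.2]{BR}) with integration by parts. Differentiating $m$ times in the time argument of a factor $\eta_j$ replaces it by $L^m\eta_j$, where $L\equiv[H,\cdot\,]$ and
\[
L^m\eta_j=(-1)^m\sum_{A_1,\dots,A_m}\Big(\prod_{l=1}^m\sqrt{v_{A_l}}\,J_{A_l}\Big)\,[\sigma_{A_m},\dots[\sigma_{A_1},\eta_j]\dots].
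\]
The commutator vanishes unless each $A_l$ meets the set formed by $j$ and the supports of $A_1,\dots,A_{l-1}$. This set has at most $pm$ sites. A non-zero commutator is $2^m$ times a unitary that acts only on $j$ and on the supports of the $A_l$.

We must therefore bound $\E[J_{A_1}\cdots J_{A_m}\phi]$, where
\[
\phi=\tr(\e^{-\zeta_1H}U_1\cdots\e^{-\zeta_nH}U_n),
\]
the $U_l$ are deterministic unitaries, $\Re\zeta_l\geq0$, and $\sum_l\zeta_l=\beta$. Put $D\equiv\sum_l|\zeta_l|$. By Duhamel's formula and H\"older's inequality,
\[
|\partial_{B_1}\cdots\partial_{B_h}\phi|\leq Z\prod_{i=1}^h\big(D\sqrt{v_{B_i}}\big).
\]
Now use the last formula of Fact I. In a partial matching of $\{1,\dots,m\}$, an unmatched index contributes a factor $Dv_A$, and a pair contributes a factor $v_A$. Call an index \emph{free} if it is unmatched or the first of its pair. We sum over the strings at the free indices, starting from the last. By \eqref{profile}, each sum of $v_A$ is at most $p^2m$. There are at most $\binom m{2u}m^u$ matchings with $u$ pairs. Hence, uniformly on bounded subsets of $\mathcal T$ and along the sequence,
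\begin{equation}\label{analytic}
|\partial_{z_l}^mW|\leq2^m\sum_u\binom m{2u}m^uD^{m-2u}(p^2m)^{m-u}\leq(Cm)^m.
\end{equation}

Suppose that $L^m\eta_j$ is replaced by $[L^m\eta_j,\eta_{j'}]$, where $j'\neq j$. Then only terms in which some $A_l$ contains $j'$ survive. The first such index is free, and its string also contains one of at most $pm$ other sites. The corresponding sum is at most $pm\varepsilon$. So for fixed $m$ the whole expression is $O(\varepsilon)$.

\emph{Step 2: different sites commute in the limit.} By \eqref{analytic} and the Arzel\`a--Ascoli theorem, along a subsequence all the functions $W$ converge locally uniformly on $\mathcal T$. Let $X$ and $X'$ be products of operators $\eta_i(\ii t_i)$ with real $t_i$. For $j\neq j'$ and real $t'$, consider
\[
t\mapsto\omega\big(X\,[\eta_j(\ii t),\eta_{j'}(\ii t')]\,X'\big),\qquad t\in\mathbb R.
\]
By \eqref{analytic}, these functions converge with all their derivatives, and the limit is real analytic. By the end of Step 1, all its derivatives vanish at $t=t'$. So the limit is zero. Thus operators at real times on different sites may be interchanged in the limit.

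\emph{Step 3: the random variables.} Let $X=\eta_j(\ii t)\eta_j(\ii t')$, and let $X'$ be a product of operators at real times on other sites. The function $h(\zeta)\equiv\lim\omega(X(\zeta)X')$ is bounded and continuous for $0\leq\Re\zeta\leq\beta$, and analytic inside. Cyclicity of the trace and Step 2 give
\[
h(\beta+\ii u)=\lim\omega(X'X(\ii u))=h(\ii u).
\]
So $h$ extends periodically to a bounded entire function, and is constant. It follows that
\[
\lim\omega\Big(\prod_{j\in S}\eta_j(\ii t_j)\eta_j(\ii t_j')\Big)=\Gamma_S(t-t')
\]
for a continuous function $\Gamma_S$ on $\mathbb R^S$ with $\Gamma_S(0)=1$. By Step 2 this limit also equals $\lim\omega(Q(t)^*Q(t'))$, where $Q(t)\equiv\prod_{j\in S}\eta_j(\ii t_j)$. Hence $\Gamma_S$ is positive definite. The $\Gamma_S$ are consistent because $\eta_j(\ii t)^2=1$. The theorems of Bochner and Kolmogorov provide random variables with $\Gamma_S(u)=\mathbf E\exp(-\ii\sum_ju_jx_j)$. Their law inherits the stated invariance.

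Finally, fix the times in \eqref{repeq} and the resulting order of the factors. Multiply all the times by $\zeta$, where $0\leq\Re\zeta\leq1$. The arguments stay in $\mathcal T$, so the limit is bounded and continuous on this strip and analytic inside. For $\zeta=\ii u$ it equals $\mathbf E\,\e^{-\ii u\xi}$, where $\xi\equiv\sum_j|\tau_j-\tau_j'|x_j$. Fact III gives \eqref{repeq}.
\end{proof}

\subsection{Proof of Proposition \ref{clt}}

Fix a connected graph and a tuple with this graph. By the symmetries, we may assume that its sites do not depend on $N$ and that all its letters are $3$. The integrand in \eqref{coef} then has the form of the left-hand side of \eqref{repeq}. By Lemma \ref{rep}, every subsequence has a further subsequence along which the integrand converges to a strictly positive function. By dominated convergence, $\liminf_Nc_N(A_1,\dots,A_k)>0$. Thus $\sum_{\mathcal C}c_N^2$ has exact order $N^{kp/2}$. Since
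\[
\E Y_N^2=\frac{(\beta a_N)^{2k}}{k!}\sum_{\mathcal C}c_N^2
\]
and $a_N^2$ has order $N^{1-p}$, the bounds on $s_N$ follow.

To apply Fact II, fix $1\leq l<k$. View the tensor $c_N\mathbf 1_{\mathcal C}$ as a matrix with rows $(A_1,\dots,A_l)$ and columns $(A_{l+1},\dots,A_k)$, and split it according to the finitely many graphs. Suppose a graph has $m_1$ edges inside $\{1,\dots,l\}$ and $m_2$ edges inside the complement. Then each row of its matrix has $O(N^{m_2})$ non-zero entries, and each column has $O(N^{m_1})$. The entries are bounded by one, so by Schur's test the squared operator norm is $O(N^{m_1+m_2})$. Connectedness gives $m_1+m_2\leq kp/2-1$. Hence the operator norm is $o((\sum_{\mathcal C}c_N^2)^{1/2})$, and Fact II applies. \qed

\subsection{Proof of Proposition \ref{approx}}

Call a random variable \emph{negligible} if its second moment is $o(N^{-k(p-2)/2})$. The operator $1-\Pi$ is an orthogonal projection, so it preserves this property. By Proposition \ref{key}(iii), it annihilates $\ZZ_0+\ZZ_1+\ZZ_2$. By \eqref{tail}, the sum of the terms of degree greater than $k$ is negligible.

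If $p$ is odd, conjugating the transpose of $H$ by $\sigma^2\otimes\dots\otimes\sigma^2$ gives $-H$. Then $Z$ is even in $J$, and $\ZZ_3=0$. For either parity, $\ZZ-\Pi\ZZ$ therefore differs from $(1-\Pi)\ZZ_k$ by a negligible term, where
\[
\ZZ_k=\frac{(\beta a_N)^k}{k!}\sum_{A_1+\dots+A_k=0}c_N(A_1,\dots,A_k)\,{:}J_{A_1}\cdots J_{A_k}{:}\,.
\]
Any set of $O(N^{kp/2-1})$ tuples with bounded coefficients makes a negligible contribution to such a sum. In a tuple with sum zero, every site that occurs does so at least twice. If the tuple is not generic, it involves at most $kp/2-1$ sites, since $kp$ is even. So the non-generic tuples are negligible.

For $k=3$, all generic tuples are connected. For $k=4$, the disconnected ones are the rearrangements of $(A,A,B,B)$ with $A$ and $B$ of disjoint support, and they all have the same coefficient. Adding the $O(N^{2p-1})$ pairs whose supports meet turns their contribution into a multiple of $\sum_{A,B}{:}J_A^2J_B^2{:}$. This polynomial is rotation invariant, so it is annihilated by $1-\Pi$.

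We are left with $(1-\Pi)Y_N$. Each monomial of $Y_N$ is odd in one of the couplings, so $\Pi Y_N=0$. This proves the proposition, and with it Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3}}

We use the interpolation of Guerra and Toninelli \cite{GT}. Lemma \ref{rep} supplies the convexity that it requires. For general variances, integration by parts gives
\begin{equation}\label{heat}
\frac{\partial}{\partial v_A}\ln\E Z=\frac12\int_{[0,\beta]^2}g_A\,d\tau\,d\tau',\qquad g_A\equiv\omega\big(\mathsf T\,\sigma_A(\tau)\sigma_A(\tau')\big)\in[0,1].
\end{equation}
Regard $H_N$ as acting on $N+1$ qubits. Its variances differ from those of $H_{N+1}$ by $O(1)$ in $\ell^1$. Hence
\begin{equation}\label{step}
0\leq f_N\leq\beta^2/2,\qquad|(N+1)f_{N+1}-Nf_N|\leq C.
\end{equation}

We claim that for every $\delta>0$ there is $n_0$ such that
\begin{equation}\label{sub}
f_{Kn}\leq f_n+\delta\qquad\text{for all }K,n\geq n_0.
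\end{equation}
Label $Kn$ sites by pairs $(b,i)$, where $b\leq K$ is the block and $i\leq n$. For $t\in[0,1]$ take
\[
v_A=t\,a_{Kn}^2+(1-t)\,a_n^2\,\mathbf 1\{A\text{ is supported in one block}\}.
\]
Then $(Kn)^{-1}\ln\E Z$ equals $f_n$ at $t=0$ and $f_{Kn}$ at $t=1$. All but a fraction $O(1/K)$ of the strings have their sites in $p$ different blocks. By \eqref{heat} and the symmetries that respect the blocks, the derivative in $t$ is
\begin{equation}\label{der}
\frac12\int_{[0,\beta]^2}(g_{A'}-g_{A''})\,d\tau\,d\tau'+O(1/K).
\end{equation}
Here $A'$ has the letter $3$ at the sites $(1,1),\dots,(p,1)$, and $A''$ has it at $(1,1),\dots,(1,p)$.

If \eqref{sub} fails, there is a sequence of triples $(K,n,t)$ with $K,n\to\infty$ along which \eqref{der} exceeds $\delta$. This sequence satisfies \eqref{profile}. Apply Lemma \ref{rep}, fix $\tau$ and $\tau'$, and put $X_{b,i}\equiv\exp(-|\tau-\tau'|x_{b,i})$. Along the subsequence,
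\[
g_{A'}\to\mathbf E\prod_{b\leq p}X_{b,1},\qquad g_{A''}\to\mathbf E\prod_{i\leq p}X_{1,i}.
\]
The law of the $X_{b,i}$ is invariant under permutations of the blocks and under permutations within each block. Let $\bar X_b\equiv m^{-1}\sum_{i\leq m}(X_{b,i}\wedge\Lambda)$. By H\"older's inequality,
\[
\mathbf E\prod_{b\leq p}(X_{b,1}\wedge\Lambda)=\mathbf E\prod_{b\leq p}\bar X_b\leq\mathbf E\bar X_1^p\leq\mathbf E\prod_{i\leq p}X_{1,i}+\frac{p^2\Lambda^p}m.
\]
Letting $m\uparrow\infty$ and then $\Lambda\uparrow\infty$, we get $\lim g_{A'}\leq\lim g_{A''}$. By dominated convergence, the limit of \eqref{der} is not positive. This contradiction proves \eqref{sub}.

Fix $n\geq n_0$ and take $K=\lfloor N/n\rfloor$. Then \eqref{step} and \eqref{sub} give $\limsup_Nf_N\leq f_n+\delta$. Hence $\limsup f_N\leq\liminf f_N$, and the limit exists. The remaining assertions follow from Theorem \ref{thm1}. \qed

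\section{Appendix}

The first fact summarises the Hermite expansion; see \cite[Chapters 1 and 2]{NPb}.

\medskip\noindent\textbf{Fact I.} \emph{Let $g$ be a smooth real function of $J$ whose derivatives grow at most exponentially. Then $g=\sum_kg_k$, with terms that are orthogonal in $L^2$ and given by the Wick polynomials
\[
g_k=\frac1{k!}\sum_{A_1,\dots,A_k}\E[\partial_{A_1}\cdots\partial_{A_k}g]\;{:}J_{A_1}\cdots J_{A_k}{:}\,.
\]
Moreover,
\[
\E g_k^2=\frac1{k!}\|\E\nabla^kg\|^2,\qquad\E\|\nabla^jg\|^2=\sum_{k\geq j}\frac{k!}{(k-j)!}\,\E g_k^2.
\]
Finally, also for complex $g$, summing over the partial matchings $\pi$ of $\{1,\dots,m\}$,
\[
\E[J_{A_1}\cdots J_{A_m}g]=\sum_\pi\prod_{\{l,l'\}\in\pi}\mathbf 1_{A_l=A_{l'}}\;\E\Big[\Big(\prod_{l\text{ unmatched}}\partial_{A_l}\Big)g\Big].
\]}

The second is the contraction criterion of Nualart and Peccati \cite{NP}, combined with the bound $\|C^{\mathsf t}C\|_2\leq\|C\|_{\rm op}\|C\|_2$.

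\medskip\noindent\textbf{Fact II.} \emph{Fix $k\geq2$ and let $Y_N=\sum d_N(A_1,\dots,A_k)\,{:}J_{A_1}\cdots J_{A_k}{:}$ with $d_N$ symmetric. For $1\leq l<k$, view $d_N$ as a matrix whose rows are indexed by the first $l$ variables. If each of these matrices has operator norm $o(\|d_N\|)$, then $Y_N/(\E Y_N^2)^{1/2}\limlaw\mathcal N(0,1)$.}

\medskip The third is a classical property of characteristic functions.

\medskip\noindent\textbf{Fact III.} \emph{Let $h$ be bounded and continuous for $0\leq\Re\zeta\leq1$ and analytic inside. If $h(\ii u)=\mathbf E\,\e^{-\ii u\xi}$ for a real random variable $\xi$ and all real $u$, then $h(1)=\mathbf E\,\e^{-\xi}$.}

\medskip Indeed, let $\varphi$ be the density of $\xi$ plus an independent standard normal variable. Fourier inversion and a shift of the contour give
\[
\e^{-y}\varphi(y)=\frac1{2\pi}\int h(1+\ii u)\,\e^{(1+\ii u)^2/2}\,\e^{\ii uy}\,du.
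\]
Multiply by $\e^{-\epsilon y^2}$, integrate in $y$, and let $\epsilon\downarrow0$. The two sides tend to $\e^{1/2}\,\mathbf E\,\e^{-\xi}$ and $\e^{1/2}h(1)$.

\end{document}
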